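\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title{Minimax Rates for the Diffusion-Interaction Function in Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider $N$ particles that interact through their diffusion coefficient, have an unknown Lipschitz drift, and are observed at $n=N^\kappa$ times in a fixed interval. We determine the minimax squared $L^2$-risk for the interaction function over wavelet classes with spatial decay $r_1$ and smoothness $r_2$. For $\kappa>1/4$ it is of order $(\log N)^{1/2-r_1}$, whatever the smoothness. In this range the fluctuations of the empirical measure determine the function with polynomial accuracy on a window of length $c\sqrt{\log N}$. For $0<\kappa<1/4$ the drift can hide these fluctuations, and the risk is of order $(\log N)^{1/2-r_1}+(\log N)^{-1/2-r_2}$, up to a factor $\log\log N$ when $r_1=r_2+1$. These results improve the bound of Amorino, Pina and Podolskij and disprove their conjectured minimax rate when $r_2<r_1$.
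\end{abstract}

\tableofcontents

\section{Introduction}

Interacting particle systems describe large populations in which each individual responds to the empirical distribution of the others. As the population grows, they are approximated by McKean--Vlasov equations \cite{Szn}. In this limit the interaction function appears only through its convolution with the law of a particle, so estimating it is usually treated as a deconvolution problem.

Most nonparametric results concern interaction through the drift. They include kernel estimators \cite{DMH} and empirical risk minimization \cite{BPZ}, where a logarithmic $L^2$ lower bound is also proved for independent McKean--Vlasov particles. Polynomial rates are available under conditions on the Fourier transform of the underlying law \cite{ABPPZ,NPR}. A different line of work fixes $N$, observes many independent copies of the system, and obtains classical regression rates from a coercivity condition \cite{LMT,WSL}.

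This paper concerns the system
\begin{equation}\label{ips}
dX^i_t=b(X^i_t,\mu^N_t)\,dt+(\varphi\star\mu^N_t)(X^i_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
where $W^1,\dots,W^N$ are independent Brownian motions. One realization is observed at the times $t_j=j\Delta_n$, $0\le j\le n$, with $\Delta_n=T/n$ and $T$ fixed. The estimation of $\varphi$ was first studied by Amorino, Pina and Podolskij \cite{APP}. For a wavelet class with decay $r_1$ and smoothness $r_2$, their Theorem 4.3 bounds the squared $L^2$-risk by
\begin{equation}\label{old}
L^{1/2-r_1}+(L/\log L)^{1/2-r_2},\qquad L=\log(N\wedge n).
\end{equation}
They conjecture that this rate is minimax, up to the $\log L$ factor, in the regime $\Delta_n\sqrt N\to0$. We know of no later improvement.

We first replace the second term of \eqref{old} by $L^{-1/2-r_2}$, for all $N$ and $n$. We then show that, for $n=N^\kappa$ and an unknown drift, the minimax risk is of order
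\[
\begin{cases}(\log N)^{1/2-r_1},&\kappa>1/4,\\ (\log N)^{1/2-r_1}+(\log N)^{-1/2-r_2},&0<\kappa<1/4.\end{cases}
\]
When $r_1=r_2+1$, both the first bound and the upper bound for $\kappa<1/4$ carry an extra factor $\log L$. Thus the conjectured rate is correct for $r_1\le r_2$ and incorrect for $r_2<r_1$. In the whole regime $\Delta_n\sqrt N\to0$, the deconvolution term is absent.

The reason is that the volatility in \eqref{ips} is a convolution with $\mu^N_t$, whose fluctuations of order $N^{-1/2}$ contain all frequencies. The idea that finiteness of $N$ restores coercivity comes from the literature around \cite{LMT,WSL}. Here we need it along a single trajectory with $N\to\infty$, and we prove it by a small-ball argument in the spirit of \cite{Men}. We also remove the first-order discretization bias, as is customary in parametric problems \cite{Kes}. The lower bound for $\kappa<1/4$ combines the entropy method of \cite{BRS} with a dyadic prior borrowed from the binary mechanism of differential privacy \cite{CSS,DNPR}.

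Section \ref{sec2} constructs the estimator for $\kappa>1/4$ and bounds its local error. Section \ref{sec3} gives a deconvolution bound valid for every sampling frequency. Section \ref{sec4} contains the lower bounds and the minimax theorem. The longer proofs are in Section \ref{sec5}.

\subsection{Notation and probabilistic tools}

We write $\la f,\nu\ra=\int f\,d\nu$, $\widehat f(\omega)=\int e^{-i\omega x}f(x)dx$ and $\|Z\|_p=(\E|Z|^p)^{1/p}$. Primes denote space derivatives, and $W_p$ is the Wasserstein distance. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the problem.

Following \cite{EKY}, we write $Z\prec a$ or $Z=O_\prec(a)$ if $\|Z\|_p\le C_{p,\eps'}N^{\eps'}a$ for all $p\ge2$ and $\eps'>0$, uniformly in all indices. This relation is preserved by products and by maxima over polynomially many indices. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We put $\varpi(x)=\varpi_1(x/\log N)$, where $\varpi_1\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. All minimizers are taken up to an error $1/N$ in a countable dense subset, so they are measurable.

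We use two results from the literature. First, consider a uniformly elliptic diffusion in $\R^d$ with a bounded drift that is Lipschitz in space, and a bounded diffusion coefficient whose space gradient is bounded and H\"older continuous, uniformly in time. By \cite[Theorem 1.2]{MPZ}, its transition density over a time $0<r\le T$ satisfies
\begin{equation}\label{heat}
p\gtrsim r^{-d/2}e^{-C|x-y|^2/r},\qquad p+\sqrt r\,|\nabla_yp|\lesssim r^{-d/2}e^{-c|x-y|^2/r}.
\end{equation}
Second, if $v$ belongs to a translation invariant space of continuous functions of complex dimension $m$, then by \cite{BE}
\begin{equation}\label{BE}
\|v\|^2_{L^\infty(-A/4,A/4)}\le 8mA^{-1}\|v\|^2_{L^2(-A/2,A/2)}.
\end{equation}

\subsection{Main assumptions}

Fix $K\ge3$, $K_\varphi>\mathfrak m>0$ and $\alpha\in(0,1)$.

\begin{assumption}\label{A1}
The drift belongs to the class $\mathcal B$ of functions satisfying $|b|\le K$ and $|b(x,\mu)-b(y,\nu)|\le K(|x-y|+W_2(\mu,\nu))$. The $X^i_0$ are i.i.d.\ and independent of the $W^i$. Their density belongs to the class $\mathcal M$ defined by $K^{-1}e^{-Kx^2}\le\mu_0(x)\le Ke^{-x^2/K}$.
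\end{assumption}

\begin{assumption}\label{A2}
The interaction function belongs to the class $\mathcal H$ of functions with $\varphi\ge\mathfrak m$ and $\|\varphi\|_{C^{1,\alpha}}\le K_\varphi$.
\end{assumption}

Assumption \ref{A1} is a uniform version of the conditions in \cite{APP}. Under it, all particles stay in $[-\log N,\log N]$ w.o.p.\ whenever $\varphi$ is bounded. Our estimators use neither $b$ nor $\mu_0$.

\section{Construction of the estimator and a local error bound}\label{sec2}

\subsection{Construction of the estimator}

Suppose that $n\ge N^\kappa$ with $\kappa>1/4$. Decreasing $\kappa$ and discarding observations, we may assume that $\kappa\le1/2$ and that the mesh is $\Delta\asymp N^{-\kappa}$. Set
\[
c_0=\min\{2\kappa-\tfrac12,\ \tfrac{\alpha\kappa}2,\ \tfrac1{20}\},\qquad \eps=c_0/40,\qquad \lambda=N^{-\eps},\qquad Q=\lceil N^{3/10}\rceil .
\]
Let $G=\lambda^{-1}G_1(\cdot/\lambda)$, where $G_1\in C^\infty_c(-1,1)$ is a probability density, and put
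\[
g_f(y)=\int G(x)f(x-y)\,dx,\qquad \sigma_t=\varphi\star\mu^N_t .
\]
Then $\la G,\sigma_t\ra=\la g_\varphi,\mu_t^N\ra$. We estimate this quantity, which is linear in $\varphi$, with an error smaller than $N^{-1/2}$.

For a grid time $t$, define
\begin{equation}\label{Y}
Y^i_t=\frac2\Delta(X^i_{t+\Delta}-X^i_t)^2-\frac1{2\Delta}(X^i_{t+2\Delta}-X^i_t)^2 .
\end{equation}
Divide $[-1,1]$ into intervals $I$ of length $1/Q$, and each $I$ into $Q^2$ cells of equal length. In every cell select the particle with the smallest label at time $t$. Let $\widehat a_t(I)$ be the mean of $Y^i_t$ over the particles selected in $I$, or $0$ if some cell is empty, and set
\[
\Theta_t=\sum_IG(I)\sqrt{\widehat a_t(I)\vee0},\qquad G(I)=\int_IG .
\]
Take grid times $s_0<\dots<s_M$ in $[2T/3,3T/4]$ with constant spacing $\tau\asymp N^{-20\eps}$ and $M\asymp1/\tau$. Let $\widehat\Theta_k$ and $\nu_k$ be the averages of $\Theta_t$ and $\mu^N_t$ over the block $\{s_k+2l\Delta:0\le l<N^{1/5}\}$. Given a class $\mathcal H_0\subset\mathcal H$, the estimator is
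\begin{equation}\label{est}
\widehat\varphi=\operatorname*{arg\,min}_{f\in\mathcal H_0}\ \max_{1\le k\le M}\big|\widehat\Theta_k-\la g_f,\nu_k\ra\big| .
\end{equation}

\subsection{Main results}

By Chebyshev's inequality, for a large constant $K_0$ the event
\[
\Omega_0=\Big\{N^{-1}\sum_i\exp\big((X^i_0)^2/4K\big)\le K_0\Big\}
\]
has probability $1-O(1/N)$. The next two propositions hold under Assumptions \ref{A1} and \ref{A2}, conditionally on any initial configuration in $\Omega_0$. They are proved in Sections \ref{pvol} and \ref{pcoer}.

\begin{proposition}\label{vol}
We have $\max_k|\widehat\Theta_k-\la g_\varphi,\nu_k\ra|\prec N^{-1/2-36\eps}$.
\end{proposition}

\begin{proposition}\label{coer}
There is $c>0$ such that, w.o.p., every $f\in\mathcal H$ with
\[
\max_k|\la g_f-g_\varphi,\nu_k\ra|\le N^{-1/2-13\eps}
\]
satisfies $|f(x)-\varphi(x)|\lesssim N^{-c}$ for $|x|\le c\sqrt{\log N}$.
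\end{proposition}

\begin{theorem}\label{window}
Let $n\ge N^\kappa$ with $\kappa>1/4$. There is $c>0$ such that, uniformly over $\varphi\in\mathcal H_0$, $b\in\mathcal B$ and $\mu_0\in\mathcal M$,
\[
\E\Big[\sup_{|x|\le c\sqrt{\log N}}|\widehat\varphi(x)-\varphi(x)|\Big]\lesssim N^{-c}.
\]
\end{theorem}

\begin{proof}
By \eqref{est} and Proposition \ref{vol}, $f=\widehat\varphi$ satisfies the hypothesis of Proposition \ref{coer} w.o.p.\ on $\Omega_0$. On the exceptional event the error is bounded.
\end{proof}

\noindent
The theorem requires no decay of $\varphi$ and no condition on the Fourier transform of $\mu_0$. In particular, functions supported in a fixed interval up to a constant can be estimated at a polynomial rate.

\section{Deconvolution over wavelet classes}\label{sec3}

Fix $r_1>3/2$, $r_2>1$ and $C_0>0$. Let $(\psi_{jk})_{j\ge-1,k\in\mathbb Z}$ be a Daubechies basis of class $C^{r_0}$, with an integer $r_0>r_1+r_2$. Level $-1$ consists of the scaling functions. The class of \cite{APP} is
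\[
S(C_0)=\Big\{\sum_{j,k}c_{jk}\psi_{jk}:\ |c_{jk}|\le C_02^{-j(r_2+1/2)}(1+|k|)^{-r_1}\Big\}.
\]
Its elements are $O((1+|x|)^{-r_1})$ and are bounded in $C^{1,\alpha}$ for $\alpha<(r_2-1)\wedge1$. Given $\mathfrak s>\mathfrak m$, we work with
\[
\mathcal S=\{\varphi\in\mathfrak s+S(C_0):\ \varphi\ge\mathfrak m\},
\]
which is contained in $\mathcal H$ for suitable $\alpha$ and $K_\varphi$.

\begin{remark}\label{repair}
Theorem 4.3 of \cite{APP} assumes both $\varphi\in S(C_0)$ and a positive lower bound on $\varphi\star\mu_t$, where $\mu_t$ is the McKean--Vlasov law. These conditions are incompatible, because $\varphi\star\mu_t$ then vanishes at infinity. Adding the constant $\mathfrak s$ keeps both the class and the ellipticity, and we read the conjecture in this way. One may instead drop ellipticity and take $\mathfrak s=\mathfrak m=0$. Theorem \ref{first} and Proposition \ref{tail} below hold in that case too, with the same proofs.
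\end{remark}

The class $S(C_0)$ is a ball in a two-microlocal space, and the following facts are standard \cite{Jaf}.

\begin{lemma}\label{LP}
Let $k$ be a real Schwartz function with $\widehat k$ compactly supported, and let $k_j=2^jk(2^j\cdot)$. For $h\in S(2C_0)$, the bound
\begin{equation}\label{lp}
|k_j\star h(x)|\lesssim2^{-jr_2}(1+2^j|x|)^{-r_1}
\end{equation}
holds for $j=0$. If $0\notin\supp\widehat k$, it holds for all $j\ge0$, and $c2^{-jr_2}k(2^j\cdot)\in S(C_0)$ for some $c>0$ independent of $j$.
\end{lemma}

\begin{proof}
Expand the coarser factor by Taylor's formula and use the vanishing moments of the finer one. This gives
\[
|k_j\star\psi_{lm}(x)|\lesssim2^{l/2-r_0|j-l|-(l-j)^+}(1+2^{j\wedge l}|x-2^{-l}m|)^{-r_1-2}.
\]
Level $l$ of $h$ therefore contributes $O(2^{-r_0|j-l|-lr_2}(1+2^{j\wedge l}|x|)^{-r_1})$. Summing over $l$ yields \eqref{lp}, since $r_0>r_1+r_2$. The same estimate at $x=0$ bounds the wavelet coefficients of $k(2^j\cdot)$.
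\end{proof}

The next result is a stability estimate for deconvolution from data on a bounded window. It allows $\widehat\mu$ to have zeros, a difficulty studied in density deconvolution in \cite{BG}. The proof is in Section \ref{pstab}.

\begin{proposition}\label{stab}
Let $\mu\in\mathcal M$, $h\in S(2C_0)$ and $A\ge2$. If $|h\star\mu|\le e^{-A^2}$ on $[-A,A]$, then
\[
\|h\|^2_{L^2}\lesssim A^{1-2r_1}+A^{-1-2r_2}.
\]
If $r_1=r_2+1$ and $\mu$ is not Gaussian, the right side is to be multiplied by $\log A$.
\end{proposition}

We apply it to the first increment only, using the volatility proxy $Y_i=\sqrt{\pi/(2\Delta_n)}\,|X^i_{t_1}-X^i_0|$ of \cite{APP}. Let $\widetilde\varphi$ minimize over $f\in\mathcal S$ the contrast
\[
D(f)=\sup_x\Big|\frac1N\sum_i\mathbf 1_{\{X^i_0\le x\}}\big(Y_i-f\star\mu^N_0(X^i_0)\big)\Big| .
\]

\begin{theorem}\label{first}
Let $N,n\ge3$ and $L=\log(N\wedge n)$. Uniformly over $\varphi\in\mathcal S$, $b\in\mathcal B$ and $\mu_0\in\mathcal M$,
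\[
\E\|\widetilde\varphi-\varphi\|^2_{L^2}\lesssim L^{1/2-r_1}+L^{-1/2-r_2}.
\]
If $r_1=r_2+1$ and $\mu_0$ is not Gaussian, the right side is to be multiplied by $\log L$.
\end{theorem}

\begin{proof}
We may assume that $L$ is large. Since $\sigma_0\ge0$, It\^o's isometry shows that $Y_i$ is within $O(\sqrt{\Delta_n})$ in $L^2(\P)$ of $\sigma_0(X^i_0)\sqrt{\pi/(2\Delta_n)}|W^i_{t_1}|$. Given the initial positions, these variables are independent with means $\sigma_0(X^i_0)$. Ordering the particles and applying Doob's inequality gives $\E D(\varphi)\lesssim e^{-L/2}$.

Put $h=\widetilde\varphi-\varphi$ and $g=h\star\mu_0$. As $h$ is bounded and Lipschitz,
\[
\sup_x\Big|\int_{-\infty}^xg\,d\mu_0\Big|\le Z:=2D(\varphi)+N^{-1}+CW_1(\mu^N_0,\mu_0)+C\sup_x|(\mu^N_0-\mu_0)(-\infty,x]|,
\]
and $\E Z\lesssim e^{-L/2}$. Hence $Z\le e^{-L/4}$ outside an event of probability $O(e^{-L/4})$.

On an interval of length $c|g(x)|$ around $x$, the function $g$ has constant sign and modulus at least $|g(x)|/2$. Thus $g(x)^2\lesssim e^{CA^2}Z$ for $|x|\le A$. Take $A=c\sqrt L$ with $c$ small and apply Proposition \ref{stab}. On the exceptional event $\|h\|_{L^2}$ is bounded.
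\end{proof}

\section{Analysis of the minimax $L^2$-risk}\label{sec4}

In this section we study
\[
\mathcal R_{N,n}=\inf_{\check\varphi}\ \sup_{\varphi\in\mathcal S,\ b\in\mathcal B,\ \mu_0\in\mathcal M}\E\|\check\varphi-\varphi\|^2_{L^2},
\]
where the infimum runs over all estimators. We begin with two lower bounds.

\begin{proposition}\label{tail}
For every $b\in\mathcal B$, $\mu_0\in\mathcal M$ and $n$, and even under continuous observation,
\[
\inf_{\check\varphi}\sup_{\varphi\in\mathcal S}\E\|\check\varphi-\varphi\|^2_{L^2}\gtrsim(\log N)^{1/2-r_1}.
\]
\end{proposition}

\begin{proof}
Let $A=C\sqrt{\log N}$ and $h=cA^{-r_1}\chi(\cdot/A-1)$, where $\chi\in C_c^\infty(0,1)$ is a probability density. The wavelet coefficients of $h$ vanish unless $|k|\asymp2^jA$. They are $O(cA^{-r_1})$ at level $-1$ and $O(c2^{-j/2}(2^jA)^{-r_0}A^{-r_1})$ at level $j\ge0$. So $\mathfrak s+h\in\mathcal S$ for small $c$.

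For $\varphi\equiv\mathfrak s$ and large $C$, all particles stay in $(-A/2,A/2)$ with probability at least $1/2$. On this event $h(X^i_t-X^k_t)=0$ for all $i,k,t$. By pathwise uniqueness, the systems with interactions $\mathfrak s$ and $\mathfrak s+h$ then coincide. The risk is therefore at least $\|h\|_{L^2}^2/8\asymp A^{1-2r_1}$ for one of them.
\end{proof}

\begin{proposition}\label{mask}
Let $\mu_0$ be the standard Gaussian density and let $n\le N^\kappa$ with $\kappa<1/4$. For large $N$, every estimator satisfies
\[
\sup_{\varphi\in\mathcal S,\,b\in\mathcal B}\E\|\check\varphi-\varphi\|^2_{L^2}\gtrsim(\log N)^{-1/2-r_2},\qquad
\sup_{\varphi\in\mathcal S,\,b\in\mathcal B}\E|\check\varphi(0)-\varphi(0)|\gtrsim(\log N)^{-r_2/2}.
\]
\end{proposition}

\noindent
The proof is in Section \ref{pmask}. The second bound shows that the exponent $1/4$ in Theorem \ref{window} cannot be lowered. We can now state the main result.

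\begin{theorem}\label{main}
The following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] If $n\ge N^\kappa$ with $\kappa>1/4$, then
\[
\mathcal R_{N,n}\asymp(\log N)^{1/2-r_1}.
\]
The rate is the same if $b$ and $\mu_0$ are fixed and known.
\item[(ii)] If $N^{\kappa'}\le n\le N^\kappa$ with $0<\kappa'\le\kappa<1/4$, and $r_1\ne r_2+1$, then
\[
\mathcal R_{N,n}\asymp(\log N)^{1/2-r_1}+(\log N)^{-1/2-r_2}.
\]
For $r_1=r_2+1$ the upper bound holds with an extra factor $\log\log N$. This factor is not needed if $\mu_0$ is fixed to be standard Gaussian.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), use \eqref{est} with $\mathcal H_0=\mathcal S$. Outside the window of Theorem \ref{window} we have $|\widehat\varphi-\varphi|\lesssim|x|^{-r_1}$. The risk is thus $O(N^{-c}\sqrt{\log N}+(\log N)^{1/2-r_1})$, which matches Proposition \ref{tail}. Part (ii) follows from Theorem \ref{first} and Propositions \ref{tail} and \ref{mask}.
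\end{proof}

\subsection{Interpretation of the threshold}

The following discussion is informal. The term $(\log N)^{1/2-r_1}$ reflects that no two particles are further apart than $C\sqrt{\log N}$. The other term concerns frequencies above $C\sqrt{\log N}$, which a Gaussian mean-field law suppresses. The empirical measure still carries these frequencies with amplitude $N^{-1/2}$. This information is lost when $\mu^N_t$ is replaced by its limit, as in the simplified model behind the conjecture in \cite{APP}.

A Lipschitz drift that oscillates between observation times can have amplitude $\Delta_n$. It then changes the apparent volatility by $\Delta_n^2$. The fluctuations are visible when $\Delta_n^2\ll N^{-1/2}$ and can be hidden when $\Delta_n^2\gg N^{-1/2}$.

Some cases remain open. We do not determine the rate for $\log n=o(\log N)$, nor for $n=N^{1/4+o(1)}$ when $r_1\ge r_2+1$. We do not know whether the factor $\log\log N$ in (ii) is needed. Finally, Proposition \ref{mask} uses that the drift is unknown. For $\kappa<1/4$ and a known drift, our bounds give the exact rate only when $r_1<r_2+1$, or when $r_1=r_2+1$ and $\mu_0$ is Gaussian.

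\section{Auxiliary results and proofs}\label{sec5}

\subsection{Auxiliary results}

In Lemmas \ref{ref} and \ref{bias}, and in Sections \ref{pvol} and \ref{pcoer}, we condition on an initial configuration in $\Omega_0$. Put $\bar b_t(x)=\E\,b(x,\mu^N_t)$. Define independent processes by the McKean--Vlasov system
\[
d\bar X^i_t=\bar b_t(\bar X^i_t)\,dt+\bar\sigma_t(\bar X^i_t)\,dW^i_t,\qquad\bar\sigma_t=\varphi\star\rho_t,\qquad\rho_t=\frac1N\sum_i\operatorname{Law}(\bar X^i_t),
\]
with $\bar X^i_0=X^i_0$. We write $\bar a_t=\bar\sigma_t^2$, $\mathcal L_t=\frac12\bar a_t\partial^2+\bar b_t\partial$ and $\delta_t=\sigma_t-\bar\sigma_t$.

\begin{lemma}\label{ref}
For $s,t\in[T/2,T]$ the following hold.
\begin{enumerate}
\item[(a)] The functions $\bar b$ and $\bar\sigma$ are bounded and Lipschitz in $(t,x)$, and $\bar\sigma''$ is bounded and continuous. Moreover $\rho_t(x)\gtrsim e^{-Cx^2}$, $\la e^{cx^2},\rho_t\ra\lesssim1$ and $W_1(\rho_t,\rho_s)\lesssim|t-s|$.
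\item[(b)] The quantities $|X^i_t-\bar X^i_t|$, $W_1(\mu^N_t,\rho_t)$, $\|\delta_t\|_\infty$ and $|b(X^i_t,\mu^N_t)-\bar b_t(X^i_t)|$ are $O_\prec(N^{-1/2})$.
\item[(c)] If $|t-s|\le2\Delta$, then $\delta_t(X^i_t)-\delta_s(X^i_s)\prec N^{-1/2}\Delta^{\alpha/2}$.
\item[(d)] If $t\ge2T/3$, then w.o.p.\ each cell of length $Q^{-3}$ contains a particle at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of \eqref{ips} are Lipschitz on $\R^N$, for the Euclidean and Hilbert--Schmidt norms, with constants independent of $N$.

(a) For $v\in[1,2]$, the process $(X_{vt})$ has the law of the system with coefficients $vb$ and $\sqrt v\,\varphi$. Synchronous coupling and Gronwall's lemma give $|\bar b_{vt}(x)-\bar b_t(x)|\lesssim v-1$. So $\bar b$ is Lipschitz in time on $[T/2,T]$.

Since $\bar\sigma_t$ is bounded in $C^{1,\alpha}$, \eqref{heat} applies. With the definition of $\Omega_0$, it gives the bounds on $\rho_t$, as well as $\|\rho_t'\|_{L^1}\lesssim1$. The remaining claims follow from $\bar\sigma''=\varphi'\star\rho'$ and $\frac d{dt}\la f,\rho_t\ra=\la f',\bar b_t\rho_t-\frac12(\bar a_t\rho_t)'\ra$.

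(b) We use a standard concentration argument, cf.\ \cite{DGW}. By synchronous coupling, $u(r,\mathbf y)=\E[b(x,\mu^N_t)\mid X_r=\mathbf y]$ is $CN^{-1/2}$-Lipschitz in $\mathbf y$. For smooth coefficients, It\^o's formula shows that the martingale $u(r,X_r)$ has bracket $O(1/N)$. Hence $\|b(x,\mu^N_t)-\bar b_t(x)\|_p\le C_pN^{-1/2}$, and the general case follows by mollification. A grid in $|x|\le\log N$ gives the last claim of (b), for all $t\le T$.

Let $\bar\mu^N_t$ be the empirical measure of the $\bar X^i_t$. Writing $W_1$ as the $L^1$ distance between distribution functions, independence gives $W_1(\bar\mu^N_t,\rho_t)\prec N^{-1/2}$. With $e^i=X^i-\bar X^i$ we have
\[
|\sigma_t(X^i_t)-\bar\sigma_t(\bar X^i_t)|\lesssim|e^i_t|+N^{-1}\sum_k|e^k_t|+W_1(\bar\mu^N_t,\rho_t).
\]
The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities now give $e^i_t\prec N^{-1/2}$, and then $e^i_t-e^i_s\prec\sqrt{|t-s|/N}$. This proves (b).

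(c) With $\pi_t=\varphi\star(\bar\mu^N_t-\rho_t)$,
\[
\delta_t(X^i_t)=\pi_t(X^i_t)-\frac1N\sum_ke^k_t\int_0^1\varphi'(X^i_t-\bar X^k_t-ve^k_t)\,dv .
\]
The increment of the sum is $O_\prec(N^{-1/2}\Delta^{\alpha/2})$, because $\varphi'$ is H\"older continuous. Independence and a grid give $|\pi_t'|\prec N^{-1/2}$ and $|\pi_t-\pi_s|\prec\sqrt{\Delta/N}$, uniformly on $|x|\le\log N$. The claim follows.

(d) Let $r=N^{-19/20}$, so that $\sqrt r\gg N^{-1/2}$. By (a), (b) and Chernoff's inequality, w.o.p.\ every interval of length $\sqrt r$ in $[-2,2]$ contains at least $cN\sqrt r$ particles at time $t-r$. Further,
\[
X^i_t=X^i_{t-r}+\sigma_{t-r}(X^i_{t-r})(W^i_t-W^i_{t-r})+O_\prec(r),
\]
and $r\lesssim N^{-1/20}Q^{-3}$. The main terms are conditionally independent Gaussians. For each particle starting within $\sqrt r$ of a given cell, the main term hits its middle third with probability at least $cQ^{-3}/\sqrt r$. So none does with probability at most $\exp(-cN^{1/10})$.
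\end{proof}

Let $\Psi_{t,r}(x)$ be the diffusion with generator $\mathcal L$ started from $x$ at time $t$. Put
\[
m_t(s,x)=\E(\Psi_{t,t+s}(x)-x)^2,\qquad y_t=\frac2\Delta m_t(\Delta,\cdot)-\frac1{2\Delta}m_t(2\Delta,\cdot),
\]
and let $\Gamma=\|G\|_{C^3}\lesssim N^{4\eps}$.

\begin{lemma}\label{bias}
For $T/2\le t\le T-2\Delta$, the function $y_t$ is $C$-Lipschitz, and
\[
\|y_t-\bar a_t\|_\infty\lesssim\Delta,\qquad|\la G/(2\bar\sigma_t),\,y_t-\bar a_t\ra|\lesssim\Gamma\Delta^2 .
\]
\end{lemma}

\begin{proof}
Shift $t$ to $0$, drop the bars, and write $\Psi_s=\Psi_{0,s}(x)$ and $P_{r,s}f=\E f(\Psi_{r,s})$. The map $x\mapsto\Psi_s-x$ is $C\sqrt s$-Lipschitz into $L^2(\P)$, which gives the first claim. It\^o's formula yields
\[
\partial_sm=P_{0,s}a_s+2\E[b_s(\Psi_s)(\Psi_s-x)].
\]
By Lemma \ref{ref}(a) this is $a_0+O(s)$, which gives the second claim.

Let $w=G/(2\sigma_0)$, so that $\|w\|_{C^2}\lesssim\Gamma$. Since \eqref{Y} cancels a term in $s^2$, it suffices to show that $\la w,\partial_sm\ra=\la w,a_0\ra+\mathsf k s+O(\Gamma s^2)$ for some number $\mathsf k$. The operators $P_{r,s}$ are bounded for the supremum and Lipschitz norms. Integrating by parts in the backward equation twice or once, we obtain, for $z$ supported in $[-1,1]$,
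\begin{equation}\label{weak}
|\la z,P_{r,s}f-f\ra|\lesssim(s-r)\min\{\|z\|_{C^2}\|f\|_\infty,\ \|z\|_{C^1}\|f\|_{\rm Lip}\}.
\end{equation}

First, $\la w,P_{0,s}a_s\ra=\la w,a_s\ra+\int_0^s\la w,P_{0,r}\mathcal L_ra_s\ra dr$. By \eqref{weak} and the Lipschitz continuity in time, the integrand equals
\[
\la w,\mathcal L_0a_s\ra+O(\Gamma s)=\la\mathcal L_0^*w,a_0\ra+O(\Gamma s).
\]
Moreover,
\[
\la w,a_s-a_0\ra=\la G,\sigma_s-\sigma_0\ra+\la w,(\sigma_s-\sigma_0)^2\ra=\la g_\varphi,\rho_s-\rho_0\ra+O(\Gamma s^2).
\]
By Lemma \ref{ref}(a), $\frac d{ds}\la g_\varphi,\rho_s\ra=\la\mathcal L_sg_\varphi,\rho_s\ra$ is $C\Gamma$-Lipschitz in $s$. So $\la w,P_{0,s}a_s\ra$ has an expansion of the required form.

Second, let $f_r=P_{r,s}b_s$. Then $f_r(\Psi_r)$ is a martingale, and the product rule gives
\[
\E[b_s(\Psi_s)(\Psi_s-x)]=\int_0^sP_{0,r}(a_rf_r'+b_rf_r)(x)\,dr .
\]
Put $z=b_0w-(a_0w)'$. The first bound in \eqref{weak} shows that the integrand, tested against $w$, is $\la z,f_r\ra+O(\Gamma s)$. The second bound shows that this is $\la z,b_0\ra+O(\Gamma s)$.
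\end{proof}

The last lemma is a variant of \cite[Theorem 1.1]{BRS} that involves the score of the second process.

\begin{lemma}\label{entropy}
Let $Y$ and $\tilde Y$ be diffusions in $\R^N$, both started at $\mathbf x$, with generators $\sum_i(\frac12a_i\partial_i^2+\mathsf b_i\partial_i)$ and $\sum_i(\frac12\tilde a_i\partial_i^2+\tilde{\mathsf b}_i\partial_i)$. Assume that they are uniformly elliptic and that the coefficients are smooth and bounded, with bounded derivatives. Assume also that $\tilde a_i$ depends only on time, that $\tilde a_i(0)=a_i(0,\mathbf x)$, and that the density $q_t$ of $\tilde Y_t$ satisfies $\sup_{t\le\Delta,\mathbf y}t|\nabla\log q_t(\mathbf y)|/(1+|\mathbf y|)<\infty$. Then
\[
\KL(Y_\Delta\|\tilde Y_\Delta)\le\frac12\sum_i\int_0^\Delta\E\Big[\frac{\Phi_i^2}{a_i}(t,Y_t)\Big]dt,\qquad
\Phi_i=\mathsf b_i-\tilde{\mathsf b}_i-\tfrac12\partial_ia_i-\tfrac12(a_i-\tilde a_i)\partial_i\log q_t .
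\]
\end{lemma}

\begin{proof}
Direct substitution shows that $q$ solves the Fokker--Planck equation with coefficients $a_i$ and $\mathsf b_i-\Phi_i$. On $[r,\Delta]$ with $r>0$, this drift is smooth and has linear growth. Hence $q$ is the flow of marginals of the corresponding diffusion started from $q_r$. Girsanov's theorem gives the bound with the additional term $\KL(Y_r\|\tilde Y_r)$.

As $r\to0$, the variables $(Y_r-\mathbf x)/\sqrt r$ and $(\tilde Y_r-\mathbf x)/\sqrt r$ have the same Gaussian limit. By \eqref{heat}, their densities are equicontinuous and obey uniform two-sided Gaussian bounds. So the additional term vanishes by dominated convergence.
\end{proof}

\subsection{Remaining proofs}

\subsubsection{Proof of Proposition \ref{vol}}\label{pvol}

Fix a time $t$ in one of the blocks, and drive $\Psi_{t,r}(X^i_t)$ by $W^i$. Lemma \ref{ref}(b) gives $X^i_r-\Psi_{t,r}(X^i_t)\prec\sqrt{\Delta/N}$ for $t\le r\le t+2\Delta$. Inserting this bound in the equation for the difference and using (c), we get
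\[
X^i_r=\Psi_{t,r}(X^i_t)+\delta_t(X^i_t)(W^i_r-W^i_t)+O_\prec(N^{-1/2}\Delta^{(1+\alpha)/2}).
\]
Let $\tilde Y^i$ be \eqref{Y} computed from the first two terms, so that $Y^i_t-\tilde Y^i\prec N^{-1/2-c_0}$. Given $\mathcal F_t$, the $\tilde Y^i$ are independent and have bounded moments. Since $\E[(\Psi_{t,r}(x)-x)(W_r-W_t)]=(r-t)\bar\sigma_t(x)+O(\Delta^{3/2})$, we have
\[
\E[\tilde Y^i\mid\mathcal F_t]=(y_t+2\bar\sigma_t\delta_t)(X^i_t)+O_\prec(N^{-1/2-c_0}).
\]

Put $F=y_t-\bar a_t+2\bar\sigma_t\delta_t$. This function is $C$-Lipschitz, and $\|F\|_\infty\prec\Delta$. Let $F_I$ and $\bar\sigma_I$ be the Lebesgue averages of $F$ and $\bar\sigma_t$ on $I$. The average of $\bar a_t$ is $\bar\sigma_I^2+O(Q^{-2})$. By Lemma \ref{ref}(d),
\[
\widehat a_t(I)=\bar\sigma_I^2+F_I+Z_I+O_\prec(N^{-1/2-c_0}),
\]
where $Z_I\prec Q^{-1}$ is the mean of the $Q^2$ conditionally centred variables $\tilde Y^i-\E[\tilde Y^i\mid\mathcal F_t]$. We set $Z_I=0$ if some cell is empty.

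Now $\Delta^2+Q^{-2}\lesssim N^{-1/2-c_0}$ and $\bar\sigma_I\ge\mathfrak m$. Expanding the square root gives
\[
\Theta_t=\sum_IG(I)\Big(\bar\sigma_I+\frac{F_I}{2\bar\sigma_I}\Big)+Z_t+O_\prec(N^{-1/2-c_0}),\qquad Z_t=\sum_I\frac{G(I)Z_I}{2\bar\sigma_I}\prec\Gamma Q^{-3/2}.
\]
The first sum equals $\la G,\bar\sigma_t\ra+\la G/(2\bar\sigma_t),F\ra+O_\prec(\Gamma Q^{-2}+\Gamma\Delta/Q)$. By Lemma \ref{bias}, this is $\la G,\sigma_t\ra+O_\prec(\Gamma N^{-1/2-c_0})$. Along a block the $Z_t$ are martingale differences, so their average is $O_\prec(\Gamma N^{-9/20-1/10})$. Finally, $\Gamma N^{-c_0}\lesssim N^{-36\eps}$. \qed

\subsubsection{Proof of Proposition \ref{coer}}\label{pcoer}

Let $\mathcal G=\{\varpi(g_f-g_\varphi):f\in\mathcal H\}$. W.o.p.\ the cutoff does not change any integral against the $\nu_k$. The elements of $\mathcal G$ satisfy $\|g\|_{C^q}\le C_q\lambda^{-q}$ for every $q$.

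\emph{Step 1: a conditionally Gaussian component.} Let $\xi_t=\mu^N_t-\rho_t$. By It\^o's formula and Lemma \ref{ref}(b), the drift of $\la g,\xi_t\ra$ is $O_\prec(\|g\|_{C^3}N^{-1/2})$. Its martingale part is $N^{-1}\sum_i\int(g'\sigma_r)(X^i_r)dW^i_r$. Write
\[
\la g,\nu_k\ra=d_k(g)+\Xi_k(g)+E_k(g),\qquad\Xi_k(g)=\frac1N\sum_i(g'\sigma_{s_{k-1}})(X^i_{s_{k-1}})(W^i_{s_k}-W^i_{s_{k-1}}).
\]
Here $d_k(g)$ is the sum of $\la g,\xi_{s_{k-1}}\ra$ and the block average of $\la g,\rho_t\ra$, so it is $\mathcal F_{s_{k-1}}$-measurable. A block has length $O(N^{-1/20})=O(\tau^2)$. The BDG inequality therefore gives $E_k(g)\prec\|g\|_{C^3}\tau N^{-1/2}$ for each fixed $g$.

Apply this to $g=e^{i\omega\cdot}$. The functional $E_k$ is linear, and $|\widehat g(\omega)|\lesssim\lambda^{-5}(1+|\omega|)^{-5}\log N$ on $\mathcal G$. Fourier inversion yields
\begin{equation}\label{rem}
\max_k\sup_{g\in\mathcal G}|E_k(g)|\prec N^{-1/2-15\eps}.
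\end{equation}

\emph{Step 2: small balls.} By Lemma \ref{ref}(a), we can choose $A=c\sqrt{\log N}$ so that $\rho_t\ge N^{-\eps}$ on $[-A,A]$ for large $N$. Fix $g\in\mathcal G$ with $\int_{-A}^Ag'^2\ge N^{-\eps}$. Consider the event $\Omega_k=\{W_1(\mu^N_{s_{k-1}},\rho_{s_{k-1}})\le N^{-1/3}\}$, which holds w.o.p. On $\Omega_k$, the variable $\Xi_k(g)$ is conditionally Gaussian with variance at least
\[
\mathfrak m^2\tau N^{-1}\big(N^{-2\eps}-C\lambda^{-3}N^{-1/3}\big)\gtrsim N^{-1-22\eps}.
\]
So the conditional probability of $|d_k(g)+\Xi_k(g)|\le3N^{-1/2-13\eps}$ is at most $1/2$. The probability that this inequality and $\Omega_k$ hold for all $k$ is at most $2^{-M}$.

By the usual entropy bound for $C^q$ balls, $\mathcal G$ has a net of mesh $1/N$ in $C^1$ with log-cardinality $O((N\lambda^{-q})^{1/(q-1)}\log N)$. For large $q$ this is $O(N^{2\eps})$, whereas $M\asymp N^{20\eps}$. A union bound over the net and \eqref{rem} show that, w.o.p., for all $g\in\mathcal G$,
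\[
\max_k|\la g,\nu_k\ra|\le N^{-1/2-13\eps}\quad\Longrightarrow\quad\int_{-A}^Ag'^2\le2N^{-\eps}.
\]

\emph{Step 3: conclusion.} Such a $g$ has oscillation $O(N^{-\eps/3})$ on $[-A,A]$. By Lemma \ref{ref}, w.o.p.\ $\nu_1$ has mass $O(N^{-c})$ outside this interval. As $\la g,\nu_1\ra$ is small, we get $|g|\lesssim N^{-c}$ on $[-A,A]$. It remains to note that $|g_f(y)-f(-y)|\lesssim\lambda$. \qed

\subsubsection{Proof of Proposition \ref{stab}}\label{pstab}

We may assume that $A$ is large. Take a Littlewood--Paley partition $\sum_{j\ge0}\widehat k_j=1$ with $\widehat k_j\ge0$. Here $\widehat k_0$ is supported in $[-1,1]$ and $\widehat k_j$ in $\{2^{j-2}\le|\omega|\le2^j\}$. Let $J$ be the largest integer with $2^J\le c_2A$, where $c_2$ is a small constant. For $j\le J$ and $R=2^j$, put
\[
\tilde k_j(x)=k_j(x)e^{-Rx^2/(2A)},\qquad u_j=\tilde k_j\star h .
\]
The Fourier transform $\mathsf K_j$ of $\tilde k_j$ is the convolution of $\widehat k_j$ with a Gaussian density of variance $R/A$. Hence it is entire, $|\mathsf K_j-\widehat k_j|\lesssim A^{-1/2}$ on $\R$, and
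\begin{equation}\label{gauss}
|\mathsf K_j(\omega+iv)|\le2\exp\Big(\frac A{2R}\big(v^2-\operatorname{dist}(\omega,\supp\widehat k_j)^2\big)\Big).
\end{equation}
At each frequency some $\widehat k_j$ is at least $1/2$. So Plancherel's identity and \eqref{lp} give
\begin{equation}\label{sum}
\|h\|^2_{L^2}\lesssim\sum_{j\le J}\|u_j\|^2_{L^2}+A^{-1-2r_2}.
\end{equation}
Let $k^*_j$ be a kernel as in Lemma \ref{LP} whose transform equals $1$ within distance $R/8$ of $\supp\widehat k_j$. By \eqref{gauss}, $u_j$ is within $O(e^{-cA})$ of $\tilde k_j\star k_j^*\star h$ in $L^2$. Since $|\tilde k_j|\le|k_j|$, \eqref{lp} yields, for $a>0$,
\begin{equation}\label{out}
\|u_j\|^2_{L^2(|x|>a)}\lesssim R^{-1-2r_2}(Ra)^{1-2r_1}+e^{-cA}.
\end{equation}

\emph{Step 1: removing the zeros.} The function $\widehat\mu$ is entire, with $\widehat\mu(0)=1$ and $|\widehat\mu(z)|\lesssim e^{C|z|^2}$. By Jensen's formula, it has $m\lesssim R^2$ zeros $z_1,\dots,z_m$ in $|z|<8R$. Put
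\[
P(z)=\prod_{l\le m}\frac{z-z_l}R,\qquad F=\widehat\mu/P .
\]
As $|P|\ge1$ on $|z|=9R$, we have $|F|\le e^{CR^2}$ inside this circle. Also $|F(0)|\ge8^{-m}$. Harnack's inequality, applied to $CR^2-\log|F|$, gives $|1/F|\le e^{CR^2}$ for $|z|\le4R$. Define
\[
q(x)=\frac1{2\pi}\int_{-3R}^{3R}e^{i\omega x}\frac{\mathsf K_j(\omega)}{F(\omega)}\,d\omega,\qquad u(x)=\frac1{2\pi}\int_{-3R}^{3R}e^{i\omega x}\mathsf K_j(\omega)\widehat h(\omega)\,d\omega .
\]
Then $\|u-u_j\|_{L^2}\lesssim e^{-cA}$, $\|q\|_\infty\le e^{CR^2}$ and $P(-i\partial)u=q\star(h\star\mu)$.

For $|x|\ge A/2$, move the contour defining $q$ to height $\operatorname{sign}(x)R/2$. By \eqref{gauss}, this gives $|q(x)|\le e^{CR^2-RA/8}$. The hypothesis and the bound $\|h\star\mu\|_{L^1}\lesssim1$ now imply
\[
|P(-i\partial)u|\lesssim Ae^{CR^2-RA/8}\qquad\text{on }[-A/2,A/2].
\]

\emph{Step 2: approximation by an exponential polynomial.} The factor $(-i\partial-z_l)/R$ has the right inverse $f\mapsto iR\int_{x_l}^xe^{iz_l(x-y)}f(y)dy$. Choose $x_l=-A/2$ if $\operatorname{Im}z_l\ge0$, and $x_l=A/2$ otherwise, so that the exponential has modulus at most $1$. A product of $d$ inverses of the same type has norm at most $(RA)^d/d!\le64^de^{RA/64}$ on $L^\infty(-A/2,A/2)$. Grouping the two types, we find $v$ in the kernel of $P(-i\partial)$ with
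\[
\|u-v\|_{L^\infty(-A/2,A/2)}\lesssim Ae^{CR^2-3RA/32}\lesssim e^{-cA},
\]
provided $c_2$ is small.

\emph{Step 3: conclusion.} The kernel is translation invariant and has dimension $m$. Let $a=A/(64(m+1))$. By \eqref{BE}, $\|v\|_{L^2(-a,a)}\le\frac12\|v\|_{L^2(-A/2,A/2)}$. Therefore
\[
\|u_j\|_{L^2}\lesssim\|u_j\|_{L^2(|x|>a)}+e^{-cA}.
\]
As $a\gtrsim A/R^2$, \eqref{out} gives $\|u_j\|^2_{L^2}\lesssim A^{1-2r_1}R^{2(r_1-r_2-1)}+e^{-cA}$. Summing over dyadic $R\le c_2A$ in \eqref{sum} proves the bound, with a factor $\log A$ when $r_1=r_2+1$. If $\mu$ is Gaussian, then $m=0$ and $a\asymp A$, and the sum is $O(A^{1-2r_1})$. \qed

\subsubsection{Proof of Proposition \ref{mask}}\label{pmask}

A linear change of time reduces the problem to $\mathfrak s=1$. Write $\Delta=\Delta_n$. Let $\gamma_t$ be the $\mathcal N(0,1+t)$ density and $\ell_t=\gamma_t'/\gamma_t$. Put $\eta=(1/4-\kappa)/4$, $\theta=N^{-1/2+\eta}$ and $\vartheta=N^{-1/2+2\eta}$. Then
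\begin{equation}\label{small}
\vartheta^2n^2\le N^{-1/2-4\eta},\qquad\vartheta n^2\le N^{-6\eta}.
\end{equation}
Let $R$ be a power of two with $10\log N\le R^2\le40\log N$. Let $h=cR^{-r_2}k(R\,\cdot)$, where $\widehat k\ge0$ is smooth, even, nonzero and supported in $\{1\le|\omega|\le2\}$. By Lemma \ref{LP}, $\varphi^0=1$ and $\varphi^1=1+h$ belong to $\mathcal S$ for large $N$. We have
\[
\|h\|^2_{L^2}\asymp R^{-1-2r_2},\qquad h(0)\asymp\|\widehat h\|_{L^1}\asymp R^{-r_2},\qquad\widehat\gamma_t\le N^{-5}\ \text{ on }\supp\widehat h .
\]
It suffices to construct a prior on $\mathcal B$ for each of $\varphi^0$ and $\varphi^1$ such that the two laws of the observations are at total variation distance $o(1)$.

\emph{Step 1: the drifts.} Let $u=(u_j)_{j<n}$ be smooth functions supported in $\supp\varpi$, with
\begin{equation}\label{good}
\max_j\|u_j\|_{C^4}\le\vartheta .
\end{equation}
Fix a probability density $\chi\in C_c^\infty(0,1)$. For $t\in[t_j,t_{j+1}]$, put $\chi_t=\chi((t-t_j)/\Delta)$ and $U_t=\chi_tu_j$. Let $V_t$ be the bounded solution of
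\[
V_t=h\star\big((U_t-V_t)\gamma_t\big),
\]
which exists and is unique because $\|h\|_\infty\to0$. Each space derivative of $V_t$ is $O_\prec(\chi_t\vartheta)$, and each time derivative costs a factor $n$. Define
\[
\beta^0=\beta[u]:=\partial_tU-\tfrac12U''-\ell U',\qquad\beta^1=\beta^0-\partial_tV-\tfrac12V''.
\]
Then $\|\beta^\iota_t\|_{C^2}\prec\vartheta n$ and $\|\partial_t\beta^\iota_t\|_\infty\prec\vartheta n^2$ for $\iota=0,1$. Let $\P^\iota_u$ be the law of \eqref{ips} with interaction $\varphi^\iota$ and the time-dependent drift $\beta^\iota_t(x)$.

\emph{Step 2: fluctuations.} We work under $\P^1_u$; for $\P^0_u$, set $h=V=0$. Compare $X^i$ with $X^i_0+W^i$. Gronwall's lemma gives $X^i_t-X^i_0-W^i_t\prec\vartheta n$, and hence $W_1(\mu^N_t,\gamma_t)\prec\vartheta n$.

Since $\partial_t\gamma=\frac12\gamma''$, the function $\varrho_t=\gamma_t-((U_t-V_t)\gamma_t)'$ satisfies
\[
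\partial_t\varrho=\tfrac12\varrho''-(\beta^1\gamma)'-(V'\gamma)'',\qquad h\star\varrho=h\star\gamma-V'.
\]
Put $\xi_t=\mu^N_t-\varrho_t$ and $\zeta_t=h\star(\xi_t+\gamma_t)$, so that $\sigma_t=1-V_t'+\zeta_t$. By It\^o's formula, $\la g,\xi_t\ra$ has martingale part $N^{-1}\sum_i\int(g'\sigma_r)(X^i_r)dW^i_r$ and drift
\begin{equation}\label{drift}
\tfrac12\la g'',\xi_t\ra+\la\beta^1g'-V'g'',\mu^N_t-\gamma_t\ra+\big\la\big(\zeta+\tfrac12(\zeta-V')^2\big)g'',\mu^N_t\big\ra .
\end{equation}

Take $g=e^{-i\omega\cdot}$ with $R\le|\omega|\le2R$, and write $z_t=\la g,\xi_t\ra$. The first term of \eqref{drift} is $-\omega^2z_t/2$. The second is $O_\prec(\vartheta^2n^2)$. The third is at most $\omega^2(2\|\zeta_t\|_\infty+\|V_t'\|_\infty^2)$ in modulus. Let $Z_p=\sup_t\big\|\|\zeta_t\|_\infty\big\|_p$. Variation of constants and \eqref{small} give $\|z_t\|_p\lesssim N^{-1/2}+Z_p$. Fourier inversion gives $Z_p\lesssim R^{-r_2}(\sup_{t,\omega}\|z_t\|_p+N^{-5})$. Consequently $\|z_t\|_p\lesssim N^{-1/2}$.

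The equation also gives $\|z_t-z_s\|_p\lesssim R\sqrt{|t-s|/N}$ when $R^2|t-s|\le1$. For larger $|t-s|$ this follows from the previous bound. With $\epsilon_N=R^{1-r_2}\to0$, we obtain for each $p$
\begin{equation}\label{zeta}
\big\|\|\zeta_t\|_{C^1}\big\|_p\lesssim\epsilon_NN^{-1/2},\qquad\big\|\|\zeta_t-\zeta_s\|_\infty\big\|_p\lesssim\epsilon_N\sqrt{|t-s|/N}.
\end{equation}
Let $H$ be the Schwartz primitive of $h$, and let $H_j=H\star\mu^N_{t_j}$. Since $\varrho=\gamma$ at the observation times, $H_j'=\zeta_{t_j}$ and
\begin{equation}\label{H}
\|H_j\|_{C^4}+\|H_j\|_{L^2}\prec N^{-1/2},\qquad\|H_j-H_m\|_{L^2}\prec\sqrt{|t_j-t_m|/N}.
\end{equation}
Finally, \eqref{drift} with $g=x^2$, together with the coupling above, gives $\la x^2,\mu^N_t\ra=1+t+O_\prec(\vartheta)$.

\emph{Step 3: autonomous drifts.} The function $\mathsf c(\mu)=T\wedge(\la x^2,\mu\ra-1)^+$ is Lipschitz for $W_2$. By \eqref{small}, $b^\iota_u(x,\mu)=\beta^\iota_{\mathsf c(\mu)}(x)$ belongs to $\mathcal B$ for large $N$. By Girsanov's theorem and Step 2, the entropy of $\P^\iota_u$ relative to the system $(\varphi^\iota,b^\iota_u)$ is $O_\prec(N(\vartheta n^2)^2\vartheta^2)=O_\prec(N^{-8\eta})$. It is therefore enough to compare the laws $\P^\iota_u$.

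\emph{Step 4: the perturbation $h$ acts as a shift of $u$.} Let $\mathsf Q^0_u$ be the law of the observations under $\P^0_u$. On $[t_j,t_{j+1}]$ its particles are independent, with unit volatility and drift $\beta[u_j]$. Let $\mathsf Q^1_u$ be the Markov chain obtained by replacing $u_j$ with $u_j-\varpi H_j$ in the $j$th transition. We claim that, uniformly under \eqref{good}, the law of the observations under $\P^1_u$ has entropy $O(\epsilon_N^2)$ relative to $\mathsf Q^1_u$.

Condition on $X_{t_j}=\mathbf x$. On $[t_j,t_{j+1}]$ put
\[
F_t=\chi_t\varpi H_j,\qquad w_t=V_t-F_t,\qquad Y^i_t=X^i_t+w_t(X^i_t).
\]
For large $N$ we have $|w'|\le1/2$. So $Y$ is a diffusion, and it agrees with $X$ at $t_j$ and $t_{j+1}$. Its coefficients, evaluated at $X^i_t$, are
\[
a_i=(1+e^i_t)^2,\qquad e^i_t=\zeta_t-F_t'+w_t'(\sigma_t-1),\qquad\mathsf b_i=\partial_tw+(1+w')\beta^1+\tfrac12w''\sigma_t^2 .
\]
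Let $\tilde\beta=\beta[u_j-\varpi H_j]=\beta^0-\partial_tF+\frac12F''+\ell F'$. Let $\tilde Y^i$ be independent diffusions started at $x_i$, with unit volatility and drift $\tilde\beta$, run on the clocks
\[
\mathsf T_i(t)=t+\mathsf q_i\int_{t_j}^t(1-\chi_r)\,dr,\qquad\mathsf q_i=(1+e^i_{t_j})^2-1 .
\]
We have $\mathsf q_i\prec N^{-1/2}$, and also $\mathsf q_i=o(1)$ surely. Since $\mathsf T_i(t_{j+1})=t_{j+1}$, the law of $\tilde Y_{t_{j+1}}$ is the transition law of $\mathsf Q^1_u$. The coefficients of $\tilde Y$ are $\tilde a_i=1+\mathsf q_i(1-\chi_t)$ and $\tilde{\mathsf b}_i=\tilde a_i\tilde\beta_{\mathsf T_i(t)}$. In particular, $\tilde a_i=a_i$ at the starting point.

We now bound the terms of $\Phi_i$ in Lemma \ref{entropy}, taking unconditional moments under $\P^1_u$. Where $\varpi=1$ we have $F_t'=\chi_t\zeta_{t_j}$, and the particles stay in that region w.o.p. Collecting linear terms gives
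\[
\mathsf b_i-\tilde{\mathsf b}_i=-F_t''-\ell_tF_t'+O_\prec(\vartheta^2n),\qquad\tfrac12\partial_ia_i=\zeta_t'-F_t''+O_\prec(\vartheta^2),
\]
with the right sides evaluated at $X^i_t$. By \eqref{small} and \eqref{zeta}, both have $L^2(\P)$ norm $O(\epsilon_NN^{-1/2})$. Next, in the same region,
\[
e^i_t-(1-\chi_t)e^i_{t_j}=\big[\zeta_t(X^i_t)-\zeta_{t_j}(x_i)\big]-\chi_t\big[\zeta_{t_j}(X^i_t)-\zeta_{t_j}(x_i)\big]+O_\prec(\chi_t\vartheta^2).
\]
Moreover, $a_i-\tilde a_i$ is a bounded multiple of the left side plus $O(\chi_t(e^i_{t_j})^2)$. As $\chi_t\lesssim\sqrt{n(t-t_j)}$, \eqref{zeta} yields
\[
\|a_i-\tilde a_i\|_4\lesssim\epsilon_N\sqrt{(t-t_j)/N}.
\]

It remains to bound the score. Let $\mathcal V$ be a primitive of $\tilde\beta$ in space. By the formulas of Girsanov and It\^o, the density at time $s$ of the diffusion with unit volatility and drift $\tilde\beta$ is the Gaussian kernel multiplied by
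\[
e^{\mathcal V_s(y)-\mathcal V_{t_j}(x_i)}\,\E\exp\Big(-\int_{t_j}^s\big(\partial_r\mathcal V+\tfrac12\tilde\beta'+\tfrac12\tilde\beta^2\big)(r,B_r)\,dr\Big),
\]
where $B$ is a Brownian bridge from $x_i$ to $y$. Differentiating in $y$ gives
\[
|\partial_i\log q_t(\mathbf y)|\lesssim\frac{|y_i-x_i|}{t-t_j}+\|\tilde\beta\|_\infty+\Delta\big\|\partial_t\tilde\beta+\tfrac12\tilde\beta''+\tilde\beta\tilde\beta'\big\|_\infty .
\]
The last two terms are $O_\prec(\vartheta n)$, and $\|Y^i_t-x_i\|_4\lesssim\sqrt{t-t_j}$. Hence $\|\partial_i\log q_t(Y_t)\|_4\lesssim(t-t_j)^{-1/2}$.

Altogether, $\|\Phi_i\|_2\lesssim\epsilon_NN^{-1/2}$. By Lemma \ref{entropy}, each transition contributes $O(\epsilon_N^2\Delta)$ to the entropy. The chain rule proves the claim.

\emph{Step 5: a prior that hides the shift.} Let $J=\lceil\log_2n\rceil$, and write $[j]_l=2^l\lfloor j/2^l\rfloor$. Take independent white noises $\dot B_{l,m}$ on $\R$, indexed by $0\le l\le J$ and by the multiples $m$ of $2^l$ in $[0,n)$. Let $k^\circ=Rk^\circ_1(R\,\cdot)$, where $k_1^\circ$ is a real Schwartz function whose transform equals $1$ on $[-2,2]$. Set
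\[
u_j=\theta\varpi\sum_{l=0}^Jk^\circ\star\dot B_{l,[j]_l}.
\]
Then $\max_j\|u_j\|_{C^4}\prec\theta$, so \eqref{good} holds w.o.p. Let $\mathsf Q^\iota$ be the mixture of the $\mathsf Q^\iota_u$ under this prior.

Put $d_{l,m}=H_m-H_{[m]_{l+1}}$ for $l<J$, and $d_{J,0}=H_0$. Since $k^\circ\star H_j=H_j$, telescoping gives
\[
u_j-\varpi H_j=\theta\varpi\sum_{l=0}^Jk^\circ\star\big(\dot B_{l,[j]_l}-\theta^{-1}d_{l,[j]_l}\big).
\]
The noise $\dot B_{l,m}$ is first used in transition $m$, and $d_{l,m}$ is a function of the observations up to time $t_m$. Thus $\mathsf Q^1$ arises from $\mathsf Q^0$ by predictable Cameron--Martin shifts with total energy
\[
\mathcal E=\theta^{-2}\sum_{l,m}\|d_{l,m}\|^2_{L^2}.
\]
Under $\P^1_u$ with \eqref{good}, \eqref{H} gives $\mathcal E\prec\theta^{-2}N^{-1}(J+1)\prec N^{-2\eta}$. By Step 4 and Pinsker's inequality, $\mathsf Q^1(\mathcal E>N^{-\eta})\to0$.

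Switch off the shifts just before their energy would exceed $N^{-\eta}$. This changes $\mathsf Q^1$ by $o(1)$ in total variation. By the chain rule, the modified law has entropy at most $N^{-\eta}/2$ relative to $\mathsf Q^0$. So $\mathsf Q^1$ and $\mathsf Q^0$ are at total variation distance $o(1)$.

By Steps 3 and 4, the same holds for the observations of the systems $(\varphi^0,b^0_u)$ and $(\varphi^1,b^1_u)$, with $u$ drawn from the prior conditioned on \eqref{good}. Every test between $\varphi^0$ and $\varphi^1$ therefore has total error $1-o(1)$, and both lower bounds follow. \qed

\begin{thebibliography}{99}\small
\bibitem{ABPPZ} C. Amorino, D. Belomestny, V. Pilipauskait\.e, M. Podolskij and S.-Y. Zhou. Polynomial rates via deconvolution for nonparametric estimation in McKean--Vlasov SDEs. \emph{Probab. Theory Related Fields} 193 (2025), 539--584.
\bibitem{APP} C. Amorino, F. Pina and M. Podolskij. Nonparametric estimation of the diffusion-interaction function in particle systems. arXiv:2609.24374, 2026.
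\bibitem{BG} D. Belomestny and A. Goldenshluger. Density deconvolution under general assumptions on the distribution of measurement errors. arXiv:1907.11024.
\bibitem{BPZ} D. Belomestny, M. Podolskij and S.-Y. Zhou. On nonparametric estimation of the interaction function in particle system models. arXiv:2402.14419.
\bibitem{BRS} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov. Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations. \emph{J. Funct. Anal.} 271 (2016).
\bibitem{BE} P. Borwein and T. Erd\'elyi. Nikolskii-type inequalities for shift invariant function spaces. \emph{Proc. Amer. Math. Soc.} 134 (2006).
\bibitem{CSS} T.-H. H. Chan, E. Shi and D. Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.} 14 (2011).
\bibitem{DMH} L. Della Maestra and M. Hoffmann. Nonparametric estimation for interacting particle systems: McKean--Vlasov models. \emph{Probab. Theory Related Fields} 182 (2022).
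\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32 (2004).
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi and G. N. Rothblum. Differential privacy under continual observation. \emph{Proc. STOC}, 2010.
\bibitem{EKY} L. Erd\H{o}s, A. Knowles and H.-T. Yau. Averaging fluctuations in resolvents of random band matrices. \emph{Ann. Henri Poincar\'e} 14 (2013).
\bibitem{Jaf} S. Jaffard. Pointwise smoothness, two-microlocalization and wavelet coefficients. \emph{Publ. Mat.} 35 (1991), 155--168.
\bibitem{Kes} M. Kessler. Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Statist.} 24 (1997).
\bibitem{LMT} F. Lu, M. Maggioni and S. Tang. Learning interaction kernels in stochastic systems of interacting particles from multiple trajectories. arXiv:2007.15174.
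\bibitem{Men} S. Mendelson. Learning without concentration. \emph{J. ACM} 62 (2015).
\bibitem{MPZ} S. Menozzi, A. Pesce and X. Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} 272 (2021); arXiv:2006.07158.
\bibitem{NPR} R. Nickl, G. A. Pavliotis and K. Ray. Bayesian nonparametric inference in McKean--Vlasov models. \emph{Ann. Statist.} 53 (2025), 170--193.
\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. \emph{Lecture Notes in Math.} 1464, Springer, 1991.
\bibitem{WSL} X. Wang, I. Seroussi and F. Lu. Optimal minimax rate of learning nonlocal interaction kernels. arXiv:2311.16852.
\end{thebibliography}

\end{document}
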